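\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ZT}{\mathcal{Z}(T)}
\newcommand{\wX}{\widetilde{X}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Isolated zeros]{Proportions of Simple, Critical and Isolated Zeros of the Riemann Zeta Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baluyot, Goldston, Suriajaya and Turnage-Butterbaugh proved that $2/3$ of the zeros of $\zeta(s)$ with $T<\gamma\le 2T$ are simple and on the critical line, provided all these zeros lie in a box of width $b/\log T$ about that line with $b\to0$. Under the same hypothesis we prove that $2/3$ of the zeros are simple, on the line, and \emph{at distance more than $1/\log T$ from every other zero}. This appears to be new even on the Riemann Hypothesis. We also raise their proportion of simple critical zeros to $19/27-b^2/36$ for every fixed $b\le1$, and we bound the proportion of zeros of each horizontal multiplicity.
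\end{abstract}
\maketitle

\section{Introduction and Statement of the Main Results}

We write $\rho=\beta+i\gamma$ for the nontrivial zeros of $\zeta(s)$, and always count them with multiplicity. In 1973 Montgomery \cite{Mon73} deduced from the Riemann Hypothesis (RH) that at least $2/3$ of them are simple, and with Taylor \cite{Mon75} he raised this to $67.25\%$. Conrey, Ghosh and Gonek \cite{CGG} reached $19/27=0.7037\ldots$ from mollified moments of $\zeta'(\rho)$. They needed a Lindel\"of hypothesis in addition to RH, and Bui and Heath-Brown \cite{BHB} removed it.

Baluyot, Goldston, Suriajaya and Turnage-Butterbaugh \cite{BGST} found that Montgomery's argument also places zeros on the critical line, if RH is weakened to the assumption that the zeros lie in a narrow box; see also \cite{GS}. Much has happened since. An argument found by Claude and presented by Alp\"oge and Furman \cite{AF} gives $67.25\%$ simple critical zeros with no assumption. Lamzouri \cite{Lam} gave a second proof, and Knausg{\aa}rd \cite{Kna} reached $67.35\%$. On RH, Xu \cite{Xu} obtained $71.27\%$. Finally, Alp\"oge has announced a proof of RH; see \cite{Liu}. We make no use of that announcement.

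\subsection{Simple zeros and isolated zeros}
A simple zero may still be extremely close to another zero. For $r>0$, call a zero with $T<\gamma\le2T$ \emph{$r$-isolated} if it is simple and every other zero $\rho'$ satisfies
\[
|\gamma-\gamma'|>\frac{r}{\log T}.
\]
Such a zero is on the critical line, since otherwise $1-\overline\rho$ would be another zero with the same ordinate. We show that the two thirds of the zeros produced in \cite{BGST} can be taken to be $1$-isolated.

\subsection{Statements of results}
As in \cite{BGST}, put
\[
B_b:=\Big\{\sigma+it:\ \Big|\sigma-\frac12\Big|<\frac{b}{2\log T},\ T<t\le2T\Big\}.
\]
Let $\ZT$ be the multiset of zeros with $T<\gamma\le2T$, and let $N$ be its size. Let $N_0^s$ count its simple zeros on the critical line, and let $N^{\rm iso}(r)$ count its $r$-isolated zeros. Thus $N^{\rm iso}(r)\le N_0^s$. Theorem~1 of \cite{BGST} states that $N_0^s\ge(\frac23+o(1))N$ under the hypothesis of the following theorem.

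\begin{theorem}\label{thm1}
Suppose that $\ZT\subset B_b$, where $b\to0$ as $T\to\infty$. Then for each fixed $0<r\le1$,
\[
N^{\rm iso}(r)\ge\Big(\frac7{10}-\frac{r^2}{30}+o(1)\Big)N .
\]
In particular, asymptotically at least $2/3$ of the zeros are simple, lie on the critical line, and have no other zero within distance $1/\log T$.
\end{theorem}

The next result allows a box of fixed width.

\begin{theorem}\label{thm2}
Fix $0<b\le1$, and suppose that $\ZT\subset B_b$ for all large $T$. Then
\[
N_0^s\ge\Big(\frac{19}{27}-\frac{b^2}{36}+o(1)\Big)N .
\]
\end{theorem}

For $b=0.3185$ this is more than $70.08\%$, where \cite[Theorem~2]{BGST} has $66.66\%$. For $b=1$ it is more than $67.59\%$, where \cite{BGST} has $61.74\%$.

The \emph{horizontal multiplicity} $H(\gamma)$ of \cite{BGST} is the number of zeros with ordinate $\gamma$. A zero is simple and critical when $H(\gamma)=1$, and it is simple or critical when $H(\gamma)\le3$. With $P_n$ the Legendre polynomials, define
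\[
K_k:=1+\sum_{n=1}^{k-1}(2n+1)\bigg(\int_0^{1/2}P_n(1+2x)^2\,dx-\frac23\Big(\int_0^{1/2}P_n(1+2x)\,dx\Big)^2\bigg).
\]
The first values are $K_2=27/8$, $K_3=181/8$ and $K_4=27635/128$.

\begin{theorem}\label{thm3}
Under the hypothesis of Theorem \ref{thm1}, for each fixed $k\ge2$ at most $(1/K_k+o(1))N$ zeros in $\ZT$ have $H(\gamma)\ge k$.
\end{theorem}

Hence more than $99.53\%$ of the zeros are simple or critical, and the proportions of simple zeros and of critical zeros have average more than $84.95\%$. The corresponding values in \cite[Remark~2]{BGST} are $8/9$ and $5/6$.

\begin{remark}
RH implies our hypotheses, so we say what is new if RH is granted. We do not improve Xu's constant for simple zeros, and on RH it supersedes Theorem \ref{thm2}. It does not give Theorem \ref{thm1}, since it asserts no separation between zeros. The only earlier route to such a count that we know is pair correlation. At $r=1$ it gives about $0.637$ with the Fej\'er kernel and about $0.646$ with the Montgomery--Taylor kernel. On RH, the case $k=2$ of Theorem \ref{thm3} is the theorem of \cite{BHB}. We also recall the figure $95.5\%$ for simple or double zeros from the conditional work of Conrey, Ghosh and Gonek, so for $k=3$ we claim only the weaker hypothesis. The expected statement, that almost all zeros are simple, is beyond our method.
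\end{remark}

\subsection{The method}
We start from the mollified derivative of \cite{CGG}, which vanishes at a multiple zero. There are two obstacles. First, its mean value over the zeros is not a sum of squares unless RH holds. We repair this with a harmonic majorant, which does for discrete moments what Tsang's kernel does for pair correlation in \cite{BGST}. Second, the derivative does not vanish at two zeros that are merely close. We use an identity for the sum of its values at the two zeros, in which the loss is quadratic in their distance. Pair correlation then controls the clusters that cannot be split into pairs. The two classical methods are combined in a different way in \cite{Xu}, and the work of \cite{CGG} was applied to small gaps by Soundararajan \cite{Sou}.

\subsection{Outline for the paper}
Section \ref{sec2} proves the mean value theorem, and Section \ref{sec3} turns it into an upper bound for mean squares. Theorem \ref{thm3} is proved in Section \ref{sec4}. Section \ref{sec5} contains the identity for two zeros and the constants we need. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{sec6}.

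\section{A Mean Value Theorem over the Zeros}\label{sec2}

Put $L=\log(T/2\pi)$, so that $N=TL/2\pi+O(T)$, and let $\E$ denote the average over $\ZT$. To each zero attach $z_\rho=-i(\rho-\frac12)L$. The multiset of the $z_\rho$ is invariant under conjugation, and $\rho\in B_b$ implies $|\im z_\rho|<b/2$.

Fix $\frac14<\theta<\frac12$. A \emph{weight} is a smooth real function $w(x,y)$ on $[0,\infty)^2$ that vanishes if $x\ge\theta$ or $y\ge\frac32$. Define
\[
X_w(z):=\sum_{d,n\ge1}\frac{\mu(d)}{(dn)^{1/2+iz/L}}\,w\Big(\frac{\log d}L,\frac{\log n}L\Big).
\]
With $D=\partial_x-\partial_y$, put
\[
A(w):=w(0,0)+\int_0^\infty\!\!\int_0^1Dw\,dy\,dx,\qquad w^\circ(x,y):=Dw(x,y)-\int_0^1Dw(x,y')\,dy',
\]
and define the bilinear form
\begin{equation}\label{form}
\langle w,v\rangle:=A(w)A(v)+\int_0^\infty\!\!\int_0^1w^\circ v^\circ\,dy\,dx
+\int_0^1\Big(\int_0^\infty w^\circ dx\Big)\Big(\int_0^\infty v^\circ dx\Big)dy .
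\end{equation}
Then $\|w\|:=\langle w,w\rangle^{1/2}$ is a seminorm on weights. Throughout, $\ell$ and $C$ denote large absolute constants, not necessarily the same at each occurrence.

\begin{prop}\label{prop}
If $\ZT\subset B_1$, then for all weights $w$ and $v$,
\[
\E\,X_w(z_\rho)\overline{X_v(\overline{z_\rho})}=\langle w,v\rangle+O\big(L^{-1/2}\|w\|_{C^\ell}\|v\|_{C^\ell}\big).
\]
\end{prop}

For $w=v=u(x)y$ the main term is that of \cite{CGG,BHB}. A shifted formula of the same kind, in a different form, is due to Heap, Li and Zhao \cite{HLZ}. The deep input is the following estimate, in which $c_k(m)$ is Ramanujan's sum and $e(x)=e^{2\pi ix}$.

\begin{lem}[Conrey--Ghosh--Gonek, Bui--Heath-Brown]\label{lemBHB}
Let $b_1,b_2$ be sequences bounded by $1$ and supported on squarefree integers up to $T^\theta$. Let $t_0,t_1\in[-1,1]$, and define $a(m)$ by
\[
\sum_m\frac{a(m)}{m^s}=Y(s)\zeta(s+it_1)\zeta(s)\sum_d\frac{b_1(d)}{d^s},\qquad\text{where } Y(s)=1\ \text{ or }\ Y(s)=\frac{\zeta'}{\zeta}(s+it_0).
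\]
Then for $T\le T'\le2T$ and every $B>0$,
\[
\sum_k\frac{b_2(k)}k\sum_{m\le kT'/2\pi}a(m)\Big(e\Big(-\frac mk\Big)-\frac{c_k(m)}{\varphi(k)}\Big)\ll_{B,\theta}TL^{-B}.
\]
\end{lem}

\begin{proof}
Expand $e(-m/k)$ in Dirichlet characters as in \cite[\S2]{BHB}. The characters of conductor $1$ give $c_k(m)/\varphi(k)$. Those of conductor in $(1,L^{B'}]$ contribute $O(Te^{-c\sqrt L})$ by Siegel's theorem. The rest contribute $O(T^{5/6+\theta/3+\varepsilon}+TL^{C-B'/2})$ by \cite[Lemma~2]{BHB}.

These bounds are written there for $a=-\Lambda*\log*\log*\,b_1$, with $b_1=b_2$ a particular mollifier, and the proofs are unchanged in our case. Indeed, Heath-Brown's identity is now applied at $s+it_0$. Of $b_1$ and $b_2$, only the size, the length and the squarefree support are used (\S3.1 there). Apart from their size, the factors $\log n$ enter only in the partial summation before the P\'olya--Vinogradov inequality (\S3.2 there). That step needs total variation $O(L)$, which $n^{-it}$ also has for $|t|\le1$.
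\end{proof}

Write $M_u(s)=\sum_d\mu(d)u(\log d/L)d^{-s}$ and $U=L^{1/100}$. The next lemma is unconditional.

\begin{lem}\label{lemshift}
Let $u,v$ be smooth complex functions supported in $[-1,\theta]$, and let $\alpha,\alpha'\in[-iU,iU]$. Then
\[
\E\,\zeta\Big(\rho+\frac\alpha L\Big)M_u(\rho)\,\zeta\Big(1-\rho+\frac{\alpha'}L\Big)M_v(1-\rho)
=\big\langle u(x)e^{-\alpha y},v(x)e^{-\alpha'y}\big\rangle+O\big(L^{-1/2}\|u\|_{C^\ell}\|v\|_{C^\ell}\big).
\]
\end{lem}

\begin{proof}
We may suppose that both norms are $1$. Write $\zeta(s)=\chi(s)\zeta(1-s)$ and $\mathcal Y=\zeta'/\zeta-\frac12\chi'/\chi$, so that $\mathcal Y(1-s)=-\mathcal Y(s)$. Let $c=1+1/L$ and
\[
I(\alpha,\alpha';u,v)=\frac1{2\pi i}\int_{c+iT}^{c+2iT}\mathcal Y(s)\zeta\Big(s+\frac\alpha L\Big)M_u(s)\zeta\Big(1-s+\frac{\alpha'}L\Big)M_v(1-s)\,ds .
\]
Apply the residue theorem between the lines $\re s=1-c$ and $\re s=c$, after moving the two heights by $O(1)$ to distance $\gg1/L$ from all ordinates. The sum over $\ZT$ equals
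\begin{equation}\label{twoI}
I(\alpha,\alpha';u,v)+\overline{I(\overline{\alpha'},\overline\alpha;\overline v,\overline u)}+O(T^{1/2+\theta+\varepsilon}).
\end{equation}
We have $-\frac12\chi'/\chi=\frac12L+\frac12\log(t/T)+O(1/T)$. The last term is absorbed in the error. We set aside $\frac12\log(t/T)$ for the moment.

Replace $s$ by $s+\alpha'/L$, and use the functional equation and Gonek's stationary phase lemma \cite{Gon}, as in \cite{CGG} and \cite[Lemma~1]{BHB}. With the same error, $I$ becomes
\[
\sum_k\frac{\mu(k)v(\log k/L)}{k^{1-\alpha'/L}}\sum_{kT/2\pi<m\le kT/\pi}a(m)e(-m/k),
\]
where
\[
\sum_m\frac{a(m)}{m^s}=\Big(\frac L2+\frac{\zeta'}{\zeta}\Big(s+\frac{\alpha'}L\Big)\Big)\zeta\Big(s+\frac{\alpha+\alpha'}L\Big)\zeta(s)M_u\Big(s+\frac{\alpha'}L\Big).
\]
By Lemma \ref{lemBHB} we may replace $e(-m/k)$ by $c_k(m)/\varphi(k)$. Since $|c_k(m)|\le(m,k)$, the resulting sum is $O(TL^C)$ even with absolute values inside.

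Write $u(x)=\frac1{2\pi i}\int_{(2)}\widetilde u(\omega)e^{-\omega x}d\omega$, where $\widetilde u(\omega)\ll|\omega|^{-\ell}$. By the trivial bound just noted we may restrict to $|\im\omega|\le U$. Put $s=1+(\eta-\alpha')/L$. For fixed $\omega$, the generating series is $L(\frac12+\partial_g)\mathcal A(\eta)|_{g=0}$, where
\[
\mathcal A(\eta)=\frac{Z(\eta+g)Z(\eta+\alpha)Z(\eta-\alpha')}{Z(\eta)Z(\eta+\omega)},\qquad Z(\eta):=\zeta(1+\eta/L).
\]
We work on $|g|=\frac12$ and recover $\frac12+\partial_g$ by Cauchy's formula.

Let $\mathcal A_p$ be the Euler factors of $\mathcal A$. For squarefree $k$, inserting $c_k(m)/\varphi(k)$ multiplies $\mathcal A$ by
\[
\lambda_k(\eta)=\prod_{p\mid k}\Big(1-\frac{p}{(p-1)\mathcal A_p(\eta)}\Big).
\]
This is $O(d(k)^Ck^{-\re s})$ for $\frac34\le\re s\le1$. Perron's formula and the classical zero-free region therefore evaluate the corresponding sum over $m$ as
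\[
\frac{T}{2\pi L}\cdot\frac1{2\pi i}\oint\mathcal A(\eta)\lambda_k(\eta)k^se^{\eta-\alpha'}\frac{2^s-1}s\,d\eta+O\big(d(k)^CTe^{-c'\sqrt L}\big).
\]
The contour is the rectangle with vertices $\pm1\pm i(U+1)$. The error is negligible after summing over $k\le T^\theta$.

In the main term, represent $v$ in the same way, with a variable $\omega'$ satisfying $\re\omega'=2$ and $|\im\omega'|\le U$. The sum over $k$ converges absolutely and equals
\[
\prod_p\big(1-p^{(\eta-\omega')/L}\lambda_p(\eta)\big)=\frac{Z(\omega'-\eta)}{\mathcal A(\omega')}\big(1+O(U/L)\big).
\]
To see this, note that $\lambda_p=\mathcal A_p-1-1/p+O(p^{-3/2})$. So the quotient of the two Euler products is holomorphic and bounded for small shifts, and it equals $1$ when all shifts vanish.

Now use $Z(\eta)=(L/\eta)(1+O(U/L))$. Up to $O(TL^{1/2})$, we find that $I$ is $TL/2\pi$ times the integral, against $\widetilde u(\omega)\widetilde v(\omega')\,d\omega\,d\omega'/(2\pi i)^2$, of
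\[
J=\frac{(\omega'+\alpha)(\omega'-\alpha')}{\omega+\omega'}\cdot\frac1{2\pi i}\oint\frac{e^{\eta-\alpha'}(\eta+\omega)}{(\eta+\alpha)(\eta-\alpha')}\Big(\frac1{2(\omega'-\eta)}-\frac1{\eta\omega'}\Big)d\eta .
\]
The term $\frac12\log(t/T)=\frac12\int_T^t dT'/T'$ that we set aside is an average of integrals over $T'\le t\le2T$. The same argument applies to these without the operator $L(\frac12+\partial_g)$, and shows that they are $O(TL^{1/2})$.

The second term of \eqref{twoI} gives $J'$, obtained from $J$ by exchanging $(\alpha,\omega)$ with $(\alpha',\omega')$. By continuity we may assume $\alpha\alpha'(\alpha+\alpha')\ne0$. Put $\kappa=\frac{(\omega-\alpha)(\omega'-\alpha')}{(\alpha+\alpha')(\omega+\omega')}$. The residues at $\eta=\alpha',-\alpha,0$ give
\begin{align*}
J+J'={}&(1+\kappa)\Big(1-\frac1\alpha-\frac1{\alpha'}+\frac1\omega+\frac1{\omega'}\Big)
-\kappa\Big(1+\frac1\alpha+\frac1{\alpha'}+\frac1\omega+\frac1{\omega'}\Big)e^{-\alpha-\alpha'}\\
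&+\frac{\omega(\omega'+\alpha)(\omega'-\alpha')}{\alpha\alpha'\omega'(\omega+\omega')}e^{-\alpha'}
+\frac{\omega'(\omega+\alpha')(\omega-\alpha)}{\alpha\alpha'\omega(\omega+\omega')}e^{-\alpha}.
\end{align*}
On the other hand, with $E(\alpha)=(1-e^{-\alpha})/\alpha$, definition \eqref{form} gives
\begin{align*}
\langle e^{-\omega x-\alpha y},e^{-\omega'x-\alpha'y}\rangle={}&\Big(1-\frac{\omega-\alpha}\omega E(\alpha)\Big)\Big(1-\frac{\omega'-\alpha'}{\omega'}E(\alpha')\Big)\\
&+(\omega-\alpha)(\omega'-\alpha')\Big(\frac1{\omega+\omega'}+\frac1{\omega\omega'}\Big)\big(E(\alpha+\alpha')-E(\alpha)E(\alpha')\big).
\end{align*}
The coefficients of $1$, $e^{-\alpha}$, $e^{-\alpha'}$ and $e^{-\alpha-\alpha'}$ in these two expressions agree. Integrating over $\omega$ and $\omega'$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Extend $w$ smoothly to have support in $[-1,\theta]\times[-1,\frac32]$, and write $w(x,y)=\int_{\mathbb R}w_t(x)e^{-ity}dt$. Mellin inversion in $n$ gives
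\[
X_w(z_\rho)=\int_{\mathbb R}\zeta(\rho+it/L)M_{w_t}(\rho)\,dt+O(T^{-1}\|w\|_{C^\ell}),
\]
where the error comes from the pole of $\zeta$. The same formula, with $v$ and $1-\rho$, holds for $\overline{X_v(\overline{z_\rho})}$.

We also have the crude bound
\[
\E\,|\zeta(\rho+it/L)M_u(\rho)|^2\ll L^C(1+|t|)^C\|u\|_\infty^2,
\]
and likewise at $1-\rho$. This is trivial for $|t|>T$. For $|t|\le T$, bound each term by its mean over a disc of radius $1/L$, and recall that a unit interval contains $O(L)$ ordinates. Then apply Cauchy's inequality, the fourth moment of $\zeta$ within $O(1/L)$ of the critical line, and the mean value theorem for $M_u^2$, which has length at most $T$.

Since $w_t$ and $v_t$ decay rapidly in $t$, we may restrict both integrals to $|t|\le U$ and apply Lemma \ref{lemshift}.
\end{proof}

We shall use two conventions. Put $\xi=x+y-\frac12$.

First, a constant $c$ stands for the weight $c\,\phi(x+y)$, where $\phi$ is smooth, $\phi(0)=1$, and $\phi=0$ beyond $\frac14$. By M\"obius inversion its polynomial $X$ is identically $c$.

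Second, an expression $u(x)\Omega(\xi)$ is understood to be multiplied by a fixed smooth $\psi(y)$ that equals $1$ for $y\le\frac54$ and $0$ for $y\ge\frac32$. Averaging the approximation \cite[Theorem~4.11]{Tit} against $-\psi'$ shows that $\sum_n\psi(\log n/L)n^{-s}=\zeta(s)+O(T^{-1/2})$ in the range below. Hence
\begin{equation}\label{null}
X_u(z)=\zeta(s)M_u(s)+O(T^{-1/4})\qquad\big(s=\tfrac12+iz/L,\ |\im z|\le5,\ T/2\le\im s\le3T\big).
\end{equation}
The error is holomorphic, so its derivatives obey the same bound in a slightly smaller region.

\section{Positivity in a Box}\label{sec3}

Put $\wX_w(z)=e^{iz/2}X_w(z)$, and define
\[
\|w\|_b^2:=\|w\|^2+2\sum_{n\ge1}\big\|\tanh^n(b\xi/2)\,w\big\|^2 .
\]

\begin{lem}\label{lempos}
Fix $0<b\le1$ and suppose that $\ZT\subset B_b$. Then
\[
\E\,|\wX_w(z_\rho)|^2\le\|w\|_b^2+O\big(L^{-1/2}\|w\|_{C^\ell}^2\big).
\]
If instead $b\to0$ as $T\to\infty$, then $\limsup\E\,|X_w(z_\rho)|^2\le\|w\|^2$.
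\end{lem}

\begin{proof}
We have a finite sum $\wX_w(z)=\sum_\xi c_\xi e^{-i\xi z}$, with $c_\xi$ real and $\xi=\log(dn)/L-\frac12$. For $z=t+i\eta$ consider
\begin{align*}
\Psi(z)&=\tfrac12\big(|\wX_w(z)|^2+|\wX_w(\overline z)|^2\big)=\sum_{\xi,\xi'}c_\xi c_{\xi'}e^{-i(\xi-\xi')t}\cosh((\xi+\xi')\eta),\\
\Phi(z)&=\re\sum_{\xi,\xi'}c_\xi c_{\xi'}e^{-i(\xi-\xi')z}\,\frac{\cosh((\xi+\xi')b/2)}{\cosh((\xi-\xi')b/2)} .
\end{align*}
In the strip $|\eta|\le b/2$ both functions are bounded, $\Psi$ is subharmonic, and $\Phi$ is harmonic. Symmetrizing in $\xi$ and $\xi'$ shows that they agree on the boundary. Hence $\Psi\le\Phi$ in the strip, and the symmetry of the zeros gives
\[
\E|\wX_w(z_\rho)|^2=\E\Psi(z_\rho)\le\E\Phi(z_\rho).
\]

With $\tau=\tanh(b\xi/2)$ and $\tau'=\tanh(b\xi'/2)$, the quotient in $\Phi$ equals
\[
\frac{1+\tau\tau'}{1-\tau\tau'}=1+2\sum_{n\ge1}(\tau\tau')^n .
\]
Therefore
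\[
\Phi(z)=\re\Big(X_w(z)\overline{X_w(\overline z)}+2\sum_{n\ge1}X_{\tau^nw}(z)\overline{X_{\tau^nw}(\overline z)}\Big).
\]
Apply Proposition \ref{prop} to each term. The errors are summable, because $\|\tau^nw\|_{C^\ell}\ll n^\ell(3/4)^n\|w\|_{C^\ell}$. For the last assertion, use the first with a small fixed $b$, and note that $\|w\|_b\to\|w\|$ as $b\to0$.
\end{proof}

\section{Horizontal Multiplicity and Proof of Theorem \ref{thm3}}\label{sec4}

Let $w=\sum_{n<k}u_n(x)(x+y)^n$, so that $X_w=\sum_{n<k}i^nX_{u_n}^{(n)}$. Suppose that $H(\gamma)\ge k$. Then $\zeta M_{u_n}$, as a function of $z$, has at least $k$ zeros within distance $b$ of $z_\rho$. By Schwarz's lemma and \eqref{null},
\[
X_w(z_\rho)\ll b\sum_{n<k}\max_{|v|\le1}|X_{u_n}(z_\rho+v)|+T^{-1/4}.
\]
The square of each maximum is $\ll\iint_{|v|\le2}|X_{u_n}(z_\rho+v)|^2$. This has bounded mean, by Lemma \ref{lempos} applied to the real and imaginary parts of $u_ne^{-iv(x+y)}$. So on the zeros with $H(\gamma)\ge k$ we have $1+X_w(z_\rho)=1+o(1)$ in mean square. By Lemma \ref{lempos}, the proportion of these zeros is at most $\|1+w\|^2+o(1)$.

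Let $p_n(y)=\sqrt{2n+1}\,P_n(1-2y)$, an orthonormal system on $[0,1]$. Given smooth functions $f_n$ vanishing for $x\ge\theta$, take
\[
w(x,y)=-\sum_{n=1}^{k-1}\int_x^\infty f_n(x')p_n(x+y-x')\,dx'.
\]
This has the required form, and $w^\circ=Dw=\sum_nf_n(x)p_n(y)$. Thus
\[
\|1+w\|^2=\Big(1-\sum_n\int_0^{1/2}f_n(x)p_n(-x)\,dx\Big)^2+\sum_n\bigg(\int_0^{1/2}f_n^2+\Big(\int_0^{1/2}f_n\Big)^2\bigg).
\]
Let $\theta\to\frac12$, and let $f_n$ tend in $L^2[0,\frac12]$ to
\[
\frac1{K_k}\Big(p_n(-x)-\frac23\int_0^{1/2}p_n(-x')\,dx'\Big).
\]
The first sum tends to $(K_k-1)/K_k$ and the second to $(K_k-1)/K_k^2$. Hence $\|1+w\|^2\to1/K_k$. \qed

\section{Pairs of Nearby Zeros}\label{sec5}

Write $\tan x=\sum_{n\ge0}t_nx^{2n+1}$. The $t_n$ are positive and decreasing, and they begin $1,\frac13,\frac2{15},\frac{17}{315}$. Put $a=151/1080$. For a smooth $u(x)$ vanishing for $x\ge\theta$, define
\[
w_0=1+u\cdot\big(\xi-\tfrac58\big),\qquad w_1=u\cdot\big(\xi^3-\tfrac12\xi\big)-a,\qquad
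w_n=u\cdot\big(t_n\xi^{2n+1}-\tfrac16t_{n-1}\xi^{2n-1}\big)\quad(n\ge2).
\]
We abbreviate $X_{w_n}$ to $X_n$, and we put
\[
h(q):=\Big(1-\frac{aq}3\Big)\cos\frac{\sqrt q}2 .
\]

\begin{lem}\label{lempair}
Suppose that $\ZT\subset B_1$. Let $z_\pm=z_0\pm\delta$ be the points attached to two members of $\ZT$, which may be two copies of a multiple zero. If $q=\delta^2$ satisfies $|q|\le\frac13$, then
\[
\frac12\sum_\pm e^{\pm i\delta/2}\Big(X_0(z_\pm)+\frac q3X_1(z_\pm)+\sum_{n\ge2}q^nX_n(z_\pm)\Big)=h(q)+O(T^{-1/4}).
\]
\end{lem}

\begin{proof}
Let $\Omega(\xi)=\tan(\delta\xi)/\delta$. For each frequency $\xi$,
\[
\Omega(\xi)\big(e^{-i\xi z_+}+e^{-i\xi z_-}\big)=\frac{e^{-i\xi z_-}-e^{-i\xi z_+}}{i\delta},
\]
with the limiting interpretation if $\delta=0$. Hence
\[
\wX_{u\Omega}(z_+)+\wX_{u\Omega}(z_-)=\frac{\wX_u(z_-)-\wX_u(z_+)}{i\delta}.
\]
By \eqref{null} the right side is $O(T^{-1/4})$. Dividing by $e^{iz_0/2}$ gives $\sum_\pm e^{\pm i\delta/2}X_{u\Omega}(z_\pm)\ll T^{-1/4}$. Finally,
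\[
\Big(1-\frac q6\Big)u\Omega=w_0+\frac q3w_1+\sum_{n\ge2}q^nw_n-\Big(1-\frac{aq}3\Big)+\frac58u,
\]
and $X_u(z_\pm)\ll T^{-1/4}$. The lemma follows.
\end{proof}

We record three elementary properties of $h$. For $0\le q'\le q\le\frac14$,
\begin{equation}\label{hprop}
h(q)\ge1-0.172q,\qquad h(q')\ge h(q)+\frac{q-q'}6,\qquad h(-q)\ge1+\frac q6 .
\end{equation}
The first and third hold because $\frac18+\frac a3=0.1716\ldots$. The second holds because $-h'$ decreases on $[0,\frac14]$ and $-h'(\frac14)=0.1674\ldots$.

We now choose the mollifier of \cite{CGG}, namely
\[
u(x)=\int_x^{1/2}f,\qquad f(x)=\tfrac89(1+4x)\quad(0\le x\le\tfrac12).
\]
Strictly speaking, we use smooth functions $f_\theta$ that vanish for $x\ge\theta$ and tend to $f$ in $L^2$, and we let $\theta\to\frac12$ after $T\to\infty$. The seminorms below depend continuously on $f\in L^2$, and the series in which they occur converge uniformly. So we may compute with $f$ itself.

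\begin{lem}\label{lemnum}
With this choice of $u$:
\begin{enumerate}
\item[(i)] $\|w_0\|^2=\frac8{27}$, $\ \langle w_0,w_1\rangle=\frac1{3645}$, $\ \|w_1\|^2<\frac1{50}$;
\item[(ii)] $\|\xi^jw_0\|^2<\frac1{42}$ and $\|\xi^jw_1\|^2<\frac1{42}$ for all $j\ge1$;
\item[(iii)] $\sum_{n\ge2}Q^n\sup_{j\ge0}\|\xi^jw_n\|\le0.028\,Q^2$ for $0\le Q\le0.2525$.
\end{enumerate}
\end{lem}

\begin{proof}
Each weight here is a constant plus $u\Omega(\xi)$, so $Dw=-f(x)\Omega(\xi)$. We use the following integrals over $[0,\frac12]$:
\begin{gather*}
\int(1+4x)x^j\,dx=1,\ \tfrac7{24},\ \tfrac5{48},\ \tfrac{13}{320}\qquad(j=0,1,2,3),\\
\int(1+4x)^2x^j\,dx=\tfrac{13}6,\ \tfrac{17}{24},\ \tfrac4{15},\ \tfrac{151}{3360}\qquad(j=0,1,2,4).
\end{gather*}
They give $A(w_0)=\frac8{27}$, $A(w_1)=0$ and $A(\xi w_0)=-\frac1{216}$.

With $v=y-\frac12$, the polynomials $e_1=v$, $e_2=v^2-\frac1{12}$ and $e_3=v^3-\frac3{20}v$ are orthogonal on $0\le y\le1$. Their squared norms are $\frac1{12}$, $\frac1{180}$ and $\frac1{2800}$. We have
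\[
w_0^\circ=-fe_1,\qquad w_1^\circ=-f\cdot\big((3x^2-\tfrac7{20})e_1+3xe_2+e_3\big),\qquad (\xi w_0)^\circ=-f\cdot\big((2x-\tfrac58)e_1+e_2\big).
\]
Substituting in \eqref{form},
\begin{align*}
\|w_0\|^2&=\big(\tfrac8{27}\big)^2+\tfrac{64}{81}\cdot\tfrac1{12}\cdot\tfrac{19}6=\tfrac8{27},\\
\langle w_0,w_1\rangle&=\tfrac{64}{81}\cdot\tfrac1{12}\big(\tfrac1{24}-\tfrac3{80}\big)=\tfrac1{3645},\\
\|w_1\|^2&<\tfrac{64}{81}\big(\tfrac{0.1113}{12}+\tfrac{2.4977}{180}+\tfrac{19/6}{2800}\big)<0.0192,\\
\|\xi w_0\|^2&<\tfrac1{216^2}+\tfrac{64}{81}\big(\tfrac{0.1440}{12}+\tfrac{19/6}{180}\big)<0.0235 .
\end{align*}
This proves (i), and (ii) for $\xi w_0$.

For the other weights a cruder bound suffices. Put $\iota(\Omega)^2=\int_0^{1/2}\!\int_0^1\Omega(\xi)^2\,dy\,dx$. Since $f\le\frac83$ and $\int f^2=\frac{416}{243}$, Cauchy's inequality in \eqref{form} gives
\begin{equation}\label{crude}
\|w\|\le|w(0,0)|+\Big(\frac{64}9+2\cdot\frac{416}{243}\Big)^{1/2}\iota(\Omega)\le|w(0,0)|+3.25\,\iota(\Omega).
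\end{equation}
The right side does not increase when $w$ is multiplied by $\xi$, because $|\xi|\le1$ in the region of integration. The integral of $\xi^j$ over that region is $\frac1{(j+1)(j+2)}$ for even $j$, and $1-2^{-j-1}$ times this for odd $j$. We obtain the following values.
\[
\begin{array}{c|cccc}
w&\xi^2w_0&\xi w_1&w_2&u\xi^5\\ \hline
|w(0,0)|&0&31/2160&1/405&1/36\\
\iota(\Omega)\le&0.0398&0.0399&0.00502&0.0871\\
\text{bound from }\eqref{crude}&0.130&0.145&0.0188&1/3
\end{array}
\]
The first two columns complete (ii). The last shows that $\|\xi^jw_n\|\le\frac13(t_3+\frac16t_2)=\frac8{315}$ for $n\ge3$. So the sum in (iii) is at most $0.0188Q^2+\frac8{315}Q^3/(1-Q)\le0.028Q^2$.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec6}

In both proofs we pass to a subsequence of $T$ along which the proportions in question converge. Lemma \ref{lempos} may be applied term by term to $\sum Q^n|X_n|$, because $\sum Q^n\|w_n\|_{C^\ell}<\infty$ for $Q\le\frac13$. We use the inequality
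\begin{equation}\label{elem1}
\frac x3-\frac16\le\frac{x^2}6,
\end{equation}
and the fact that, for nonnegative quantities with $h>0$,
\begin{equation}\label{elem2}
hM\le Y\sqrt M+E\quad\text{implies}\quad M\le\frac{Y^2}{h^2}+\frac{2E}h .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
Put $q=r^2/4\le\frac14$. List $\ZT$ by increasing ordinate, and link consecutive members whose ordinates differ by at most $r/\log T$. This divides $\ZT$ into chains. The chains of length one are $r$-isolated zeros, apart from at most two at the ends of the range. Let $m$ be the limiting proportion of zeros in longer chains. We must show that
\begin{equation}\label{goal}
m\le\frac3{10}+\frac{2q}{15}.
\end{equation}
Cut each longer chain into consecutive pairs, together with one consecutive triple if its length is odd. Let the number of triples be $(\tau+o(1))N$.

Put $R=\sum_{n\ge2}(1.01q)^n|X_n|$, and let
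\[
Y=\Big|X_0+\frac q3X_1\Big|+R,\qquad E=\frac q6|X_1|^2 .
\]
For two linked zeros we have $\delta^2=q'+O(b)$ with $0\le q'\le q$. By \eqref{hprop} and \eqref{elem1},
\begin{align*}
\Big|X_0+\frac{q'}3X_1\Big|-h(q')&\le\Big|X_0+\frac q3X_1\Big|-h(q)+(q-q')\Big(\frac{|X_1|}3-\frac16\Big)\\
&\le\Big|X_0+\frac q3X_1\Big|-h(q)+E .
\end{align*}
Since $|e^{\pm i\delta/2}|=1+O(b)$, Lemma \ref{lempair} therefore gives
\begin{equation}\label{link}
2h(q)\le\sum_\pm\Big(Y+E+O\big((b+T^{-1/4})(1+|X_0|+|X_1|+R)\big)\Big)(z_\pm).
\end{equation}
By Lemma \ref{lempos}, the error term has mean $o(1)$.

Add \eqref{link} over all the pairs, and add $\frac23$ of it for each of the two links of every triple. A zero in a pair then has coefficient $1$, and the zeros of a triple have coefficients $\frac23,\frac43,\frac23$. In both cases the sum of the coefficients equals the sum of their squares. Its total is $(M+o(1))N$, where $M=m-\tau/3$. By Cauchy's inequality,
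\[
h(q)M\le\sqrt M\,(\E Y^2)^{1/2}+\tfrac43\E E+o(1).
\]
Lemmas \ref{lempos} and \ref{lemnum} give $\limsup\E E\le q/300$ and
\[
\limsup(\E Y^2)^{1/2}\le\Big(\frac8{27}+\frac{2q}{10935}+\frac{q^2}{450}\Big)^{1/2}+0.03q^2\le\sqrt{\frac8{27}}+0.0082q .
\]
By \eqref{hprop} and \eqref{elem2},
\begin{equation}\label{Mbound}
M\le\bigg(\frac{\sqrt{8/27}+0.0082q}{1-0.172q}\bigg)^2+\frac{2q}{225(1-0.172q)}\le\frac8{27}+0.13q .
\end{equation}
For the last step, note that the middle expression is convex in $q$, equals $\frac8{27}$ at $q=0$, and is less than $0.3283$ at $q=\frac14$.

It remains to bound $\tau$. Let $K(x)=(\sin(x/2)/(x/2))^2$, so that $K(x)\ge1-x^2/12$. Under our hypothesis,
\begin{equation}\label{pc}
\sum_{\substack{\rho,\rho'\in\ZT\\|\gamma-\gamma'|\le2/\log T}}K\big((\gamma-\gamma')\log T\big)\le\Big(\frac43+o(1)\Big)N .
\end{equation}
To justify this, let $k_b(z)=\int_{-1}^1\frac{1-|\alpha|}{\cosh b\alpha}e^{iz\alpha}d\alpha$. Lemma~4 of \cite{BGST} states that, when $\ZT\subset B_b$, the numbers $\re k_b(-i(\rho-\rho')\log T)$ are all positive, and that their sum over $\rho,\rho'\in\ZT$ is
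\[
\Big(1+2\int_0^1\frac{\alpha(1-\alpha)}{\cosh b\alpha}\,d\alpha+o(1)\Big)N .
\]
As $b\to0$ we have $k_b\to K$ uniformly on compact sets, and \eqref{pc} follows.

In \eqref{pc}, the terms pairing each member of $\ZT$ with itself contribute $N$. Each pair contributes at least $2(1-q/3)$ more, and each triple at least $4(1-q/3)+2(1-4q/3)$ more. Since $\tau=3(m-M)$, we get
\[
\Big(1-\frac q3\Big)m+9(1-q)(m-M)\le\frac13 .
\]
If \eqref{goal} failed, then by \eqref{Mbound} the left side would exceed
\[
\Big(1-\frac q3\Big)\Big(\frac3{10}+\frac{2q}{15}\Big)+(1-q)\Big(\frac1{30}+\frac{3q}{100}\Big)
=\frac13+q\Big(\frac{3(1-q)}{100}-\frac{2q}{45}\Big)>\frac13 .
\]
This contradiction proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $m$ be the limiting proportion of zeros that are multiple or off the critical line. For such a zero write $z_\rho=t+i\eta$, and apply Lemma \ref{lempair} to $z_\pm=t\pm i\eta$. Here $q=-\eta^2$ with $\eta^2\le b^2/4$, and $|e^{\pm i\delta/2}|=|e^{iz_\pm/2}|$. Put
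\[
Y=|\wX_0|+\sum_{n\ge2}(b^2/4)^n|\wX_n|,\qquad E=\frac{b^2}{24}|\wX_1|^2 .
\]
The third inequality in \eqref{hprop}, together with \eqref{elem1}, gives
\[
2\le\sum_\pm(Y+E)(z_\pm)+o(1).
\]
The zeros being counted are invariant under $z\mapsto\overline z$. Summing over them and using Cauchy's inequality and \eqref{elem2}, we obtain
\[
m\le\limsup\big(\E Y^2+2\E E\big).
\]

The absolute values of the Taylor coefficients of $\tanh^n(b\xi/2)$ sum to at most $\tan^n(b/2)$. Also $2\sum_{n\ge1}\tan^{2n}(b/2)=\sec b-1\le0.851b^2$. Hence, for any weight,
\[
\|w\|_b^2\le\|w\|^2+0.851\,b^2\sup_{j\ge1}\|\xi^jw\|^2 .
\]
Lemma \ref{lemnum} now gives
\[
\|w_0\|_b^2\le\frac8{27}+0.0203b^2,\qquad \|w_1\|_b^2\le0.041,\qquad \sum_{n\ge2}(b^2/4)^n\|w_n\|_b\le0.0024b^2 .
\]
By Lemma \ref{lempos}, $\limsup\E Y^2\le\frac8{27}+0.0232b^2$ and $\limsup2\E E\le0.0035b^2$. Thus
\[
m\le\frac8{27}+0.0267b^2<\frac8{27}+\frac{b^2}{36}.\qedhere
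\]
\end{proof}

\begin{thebibliography}{BGSTB25}

\bibitem[AF26]{AF} L. Alp\"oge and R. Furman, \emph{More than two thirds of the zeta zeros are simple and on the critical line}, arXiv:2608.13637.

\bibitem[BGSTB25]{BGST} S. A. C. Baluyot, D. A. Goldston, A. I. Suriajaya and C. L. Turnage-Butterbaugh, \emph{Pair correlation of zeros of the Riemann zeta function I: Proportions of simple zeros and critical zeros}, arXiv preprint (2025), version of June 8, 2026.

\bibitem[BHB13]{BHB} H. M. Bui and D. R. Heath-Brown, \emph{On simple zeros of the Riemann zeta-function}, Bull. Lond. Math. Soc. \textbf{45} (2013), 953--961; arXiv:1302.5018.

\bibitem[CGG98]{CGG} J. B. Conrey, A. Ghosh and S. M. Gonek, \emph{Simple zeros of the Riemann zeta-function}, Proc. London Math. Soc. \textbf{76} (1998), 497--522.

\bibitem[GS26]{GS} D. A. Goldston and A. I. Suriajaya, \emph{Zeta zeros in a narrow vertical box}, arXiv:2603.28104.

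\bibitem[Gon84]{Gon} S. M. Gonek, \emph{Mean values of the Riemann zeta-function and its derivatives}, Invent. Math. \textbf{75} (1984), 123--141.

\bibitem[HLZ22]{HLZ} W. Heap, J. Li and J. Zhao, \emph{Lower bounds for discrete negative moments of the Riemann zeta function}, Algebra Number Theory \textbf{16} (2022).

\bibitem[Kna26]{Kna} K. M. Knausg{\aa}rd, \emph{More than 83.9\% of the zeros of the Riemann zeta function are distinct and more than 67.35\% are simple and on the critical line}, arXiv:2610.08965.

\bibitem[Lam26]{Lam} Y. Lamzouri, \emph{A new proof that more than $2/3$ of the zeros of the Riemann zeta function are simple and on the critical line}, arXiv:2609.02882.

\bibitem[Liu26]{Liu} B. Liu, \emph{On a complete written proof of the Generalized Riemann Hypothesis for Dirichlet $L$-functions}, arXiv:2611.38136.

\bibitem[Mon73]{Mon73} H. L. Montgomery, \emph{The pair correlation of zeros of the zeta function}, Proc. Sympos. Pure Math. \textbf{24} (1973), 181--193.

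\bibitem[Mon75]{Mon75} H. L. Montgomery, \emph{Distribution of the zeros of the Riemann zeta function}, Proc. Internat. Congress Math. (Vancouver, 1974), Vol.~1, 379--381.

\bibitem[Sou96]{Sou} K. Soundararajan, \emph{On the distribution of gaps between zeros of the zeta-function}, Quart. J. Math. Oxford \textbf{47} (1996), 383--387.

\bibitem[Tit86]{Tit} E. C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed., Oxford, 1986.

\bibitem[Xu26]{Xu} Y. Xu, \emph{Simple zeros of the Riemann zeta-function: a local multiplicity test and long mixed moments}, arXiv:2611.34546.

\end{thebibliography}
\end{document}
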